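\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}

\title{The sutured instanton link spectral sequence via a single operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

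\begin{document}

\begin{abstract}
Tang and Ye constructed a link spectral sequence in sutured instanton homology that preserves the multi-grading from surfaces disjoint from the link. Their proof uses $\infty$-categories to decompose a hypercube under a family of homotopy-coherently commutative operators. We give a short proof that decomposes under only one operator. We construct it by integrating a Chern--Simons holonomy over the one-dimensional moduli spaces of Scaduto's hypercube. It is a chain map by Stokes' theorem, and its generalized eigenspaces are the summands of the multi-grading.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Floer's exact triangle \cite{Flo90,BD95} relates the instanton homology of a $3$-manifold to that of two surgeries on a framed knot. Its chain-level form can be iterated over the components of a link. This was first done by Ozsv\'ath--Szab\'o \cite{OS05} in Heegaard Floer theory, and then by Bloom \cite{Blo11} for monopoles, Kronheimer--Mrowka \cite{KM11} for singular instantons, and Scaduto \cite{Sca15} for instantons.

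To state Scaduto's result, let $L=K_1\cup\dots\cup K_n$ be a framed link in a closed, connected, oriented $3$-manifold $Y$. For $\ep\in\{0,1\}^n$, let $Y_\ep$ be the result of $\ep_i$-surgery on each $K_i$. Let $\omega\subset Y\setminus L$ be a closed $1$-manifold that has odd intersection with some closed oriented surface in $Y\setminus L$. Write $I(Y,\omega)$ for the instanton homology, over $\C$, of the bundle with $w_2$ dual to $\omega$. Then there is a complex $C=\bigoplus_\ep C_\ep$ whose filtration by $|\ep|=\sum_i\ep_i$, the \emph{cube filtration}, gives a spectral sequence
\begin{equation}\label{eq: closed}
E_1=\bigoplus_{\ep\in\{0,1\}^n}I(Y_\ep,\omega)\Longrightarrow I(Y,\omega\cup L).
\end{equation}

The sutured instanton homology $SHI(M,\ga)$ of Kronheimer--Mrowka \cite{KM10} is a generalized eigenspace of $\mu$-operators on the instanton homology of a closure of $(M,\ga)$. Admissible surfaces in $M$ give further $\mu$-operators, whose eigenvalues define the \emph{surface multi-grading} \cite{Li21,GL23}. A graded sutured version of \eqref{eq: closed} therefore has to be compatible with several operators at once. We give a new proof of the following result, which is the main theorem of Tang--Ye.

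\begin{theorem}[{\cite[Theorem 1.1]{TY26}}]\label{thm: main}
Let $S_1,\dots,S_k$ be admissible surfaces in a balanced sutured manifold $(M,\ga)$, and let $L\subset M$ be an $n$-component framed link that misses all of them. Write $M_\ep(L)$ for the $\ep$-surgery on $L$, with the induced suture and surfaces. Then there is a hypercube complex whose cube filtration gives a spectral sequence
\[
E_1=\bigoplus_{\ep\in\{0,1\}^n}SHI(M_\ep(L),\ga)\Longrightarrow SHI(M,\ga)_L
\]
preserving the surface multi-grading of $S_1,\dots,S_k$. The subscript $L$ means that $L$ is added to the bundle set. The differential $d_1$ is the signed sum of the surgery cobordism maps, restricted to the generalized eigenspaces.
\end{theorem}

\begin{remark}
The proof in \cite{TY26} has two main inputs. The first is Ye's construction of chain-level $\mu$-operators on the hypercube, together with the homotopies and higher homotopies expressing their commutativity \cite[Theorem 8.21]{Ye26}. The second is an eigendecomposition for such coherent families in a stable $\infty$-category. Earlier, Ghosh--Zemke \cite[\S 6]{GZ23} decomposed hypercubes under one operator, or two operators commuting up to a given homotopy, and obtained the ungraded case with $n=2$.

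We use no result from these three papers. Our inputs are Scaduto's construction, the standard analysis of instanton moduli spaces, and Quillen's determinant line, all recalled in \S\ref{sec: operator}, and the basic facts about $SHI$ recalled in \S\ref{subsec: review SHI}.
\end{remark}

\begin{remark}
Tang--Ye also deduce a version of Theorem \ref{thm: main} for bypass maps, and they apply their coherent operators to construct a mixed hypercube. We do not treat those results.
\end{remark}

\section{Sketch of the constructions}

\subsection{Hypercubes and operators}
All complexes are finite-dimensional over $\C$ and $\Z/2$-graded. Vectors of integers are ordered coordinatewise.

\begin{definition}
Let $C=\bigoplus_{\ep\in\{0,1\}^n}C_\ep$. A linear map $F:C\to C$ is \emph{filtered} if its component $F_{\ep,\ep'}:C_\ep\to C_{\ep'}$ vanishes unless $\ep\le\ep'$. Its \emph{diagonal part} is $\bigoplus_\ep F_{\ep,\ep}$. A \emph{hypercube complex} is such a $C$ with an odd filtered map $D$ satisfying $D^2=0$. An \emph{operator} on it is an even filtered map commuting with $D$.
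\end{definition}

The gauge-theoretic part of the proof is the following statement about one surface at a time. Fix a tubular neighborhood $N(L)$ of $L$.

\begin{theorem}\label{thm: operator}
Let $(C,D)$ be the hypercube complex underlying \eqref{eq: closed}. There is an isomorphism $\Psi:I(Y,\omega\cup L)\to H(C,D)$ with the following property. For every closed oriented surface $\Sigma\subset Y\setminus N(L)$, there is an operator $T_\Sigma$ on $(C,D)$ such that
\begin{enumerate}[leftmargin=*]
\item the diagonal part of $T_\Sigma$ induces $\mu(\Sigma)$ on each $I(Y_\ep,\omega)$;
\item $(T_\Sigma)_*\circ\Psi=\Psi\circ\mu(\Sigma)$.
\end{enumerate}
\end{theorem}

The differential $D$ counts points in zero-dimensional moduli spaces. Every surgery cobordism contains a copy of $\R\times\Sigma$, and the Chern--Simons integral over it defines a function $h$ from each moduli space to $\R/\Z$. This function is additive under breaking. Up to a constant factor, $T_\Sigma$ is the integral of $dh$ over the one-dimensional moduli spaces. Stokes' theorem on the two-dimensional ones shows that it commutes with $D$. No new family of metrics is needed, and no moduli space on a surgery cobordism is cut down by a divisor.

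This definition is modeled on the holonomy description of the $U$-map in Donaldson's book \cite[\S 7.3]{Don02} and on the $v$-map of Daemi--Scaduto \cite{DS24}. Those use holonomy along a line instead of $\R\times\Sigma$. Bloom \cite{Blo11} earlier lifted the monopole $U$-map to the surgery cube by adding a direction to the cube.

\subsection{Reason for using a single operator}
We make no claim that the operators $T_\Sigma$ for different surfaces commute, even up to homotopy. Theorem \ref{thm: main} refers to joint eigenspaces only on the first page and on the abutment, and there the $\mu$-operators commute strictly. They have finitely many joint eigenvalues, so one generic linear combination separates them all. It is therefore enough to split the hypercube under the same linear combination of the $T_\Sigma$.

\subsection{Organization}
We prove two lemmas of linear algebra in \S\ref{sec: algebra}, Theorem \ref{thm: operator} in \S\ref{sec: operator}, and Theorem \ref{thm: main} in \S\ref{sec: SHI}.

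\section{Algebraic results for hypercubes}\label{sec: algebra}

For a vector space $V$ with a given endomorphism, write $V^z$ for the generalized eigenspace with eigenvalue $z$. The first lemma is a form of the one-operator result in \cite[\S 6]{GZ23}. We prove it with the classical formula for intertwining projections (cf.\ \cite[Chapter I, \S 4.6]{Kat66}).

\begin{lemma}\label{lem: split}
Let $T$ be an operator on a hypercube complex $(C,D)$. Then $(C,D)$ is isomorphic, as a filtered complex, to a direct sum of hypercube complexes $C(z)$, $z\in\C$. The spectral sequence of $C(z)$ is
\[
E_1=\bigoplus_\ep H(C_\ep,D_{\ep,\ep})^z\Longrightarrow H(C,D)^z,
\]
where the eigenspaces are those of the maps induced by $T_{\ep,\ep}$ and $T$. Its differential $d_1$ is the restriction of that of $(C,D)$.
\end{lemma}

\begin{proof}
Let $T_0$ be the diagonal part of $T$. Since $T$ is block triangular, $T$ and $T_0$ have the same characteristic polynomial. Hence for each $z$ there is one polynomial $p_z$ such that $P_z=p_z(T)$ and $P_z^0=p_z(T_0)$ are the projections to the generalized $z$-eigenspaces of $T$ and $T_0$. The map $P_z$ is even and filtered, commutes with $D$, and has diagonal part $P_z^0$. Set
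\[
U=\sum_z P_zP_z^0.
\]
The diagonal part of $U$ is $\sum_z(P^0_z)^2=\id$, so $U$ has a filtered inverse. Moreover, $P_zU=P_zP_z^0=UP_z^0$. Therefore $D'=U^{-1}DU$ commutes with every $P_z^0$, and $(C,D')$ is the direct sum of the hypercube complexes
\[
C(z)=\Big(\bigoplus_\ep P_z^0C_\ep,\ D'\Big).
\]
The filtered isomorphism $U:(C,D')\to(C,D)$ induces the identity on $E_0$, hence on $E_1$. This identifies the first page of $C(z)$ and its differential. Finally, $U$ maps $C(z)$ onto the direct summand $P_zC$, whose homology is $H(C,D)^z$.
\end{proof}

\begin{lemma}\label{lem: separate}
Suppose that commuting endomorphisms $\mu_0,\dots,\mu_k$ act on each of finitely many finite-dimensional spaces. Let $\Lambda\subset\C^{k+1}$ be the set of all their joint eigenvalues. There is a linear form $\rho(x)=\sum_l\rho_lx_l$ such that, on each space and for each $x\in\Lambda$, the joint generalized $x$-eigenspace is the generalized $\rho(x)$-eigenspace of $\sum_l\rho_l\mu_l$.
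\end{lemma}

\begin{proof}
Each space is the sum of its joint generalized eigenspaces, and $\sum_l\rho_l\mu_l-\rho(x)$ is nilpotent on the one indexed by $x$. So any $\rho$ that is injective on the finite set $\Lambda$ works. This excludes only finitely many hyperplanes.
\end{proof}

\section{The operator on the surgery hypercube}\label{sec: operator}

\subsection{Review of the constructions}
Write $-1$ for the surgery coefficient $\infty$. For $v\in\{-1,0,1\}^n$, let $Y_v$ be the $v$-surgery on $L$. Its bundle set is $\omega$ together with the $K_i$ for which $v_i=-1$, as in the bottom row of \cite[Figure 1]{Sca15}. The hypothesis on $\omega$ excludes reducible flat connections. Let $C_v$ be the Floer complex of $Y_v$. We use the following from \cite[\S\S 3--6]{Sca15}; the polytopes are those of Bloom \cite{Blo11}.

\begin{enumerate}[leftmargin=*,label=(S\arabic*)]
\item\label{S1} For $v<w$, the $2$-handle cobordism $X_{vw}:Y_v\to Y_w$ carries an $SO(3)$-bundle and a family of possibly broken metrics, parametrized by a polytope $G_{vw}$ of dimension $\sum_i(w_i-v_i)-1$. There is a facet $G_{vu}\times G_{uw}$ for each $v<u<w$, where the metric is broken along $Y_u$. On each remaining facet, it is broken along a $3$-sphere bounding a punctured $\ov{\mathbb{CP}}{}^2$ on which the bundle is nontrivial. Over $Y\setminus N(L)$ the cobordism is a product. This product region misses the spheres, and we take each $Y_u$ to meet it in a level set.

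\item\label{S2} For generators $a\in C_v$ and $b\in C_w$ with $v\le w$, let $\cM(a,b)$ be the moduli space of perturbed instantons over $G_{vw}$ if $v<w$, and of nonconstant trajectories modulo translation if $v=w$. The perturbations are chosen so that irreducible solutions are regular over every face. Write $\cM_d(a,b)$ for the $d$-dimensional part. The differential $D$ is a signed count of the sets $\cM_0(a,b)$. On the vertices in $\{0,1\}^n$ it gives the hypercube complex of \eqref{eq: closed}, and $d_1$ is the signed sum of the surgery cobordism maps.

\item\label{S3} If three distinct vertices $v<u<w$ agree in all but one coordinate, then the complex $(C_v\oplus C_u\oplus C_w,D)$ is acyclic. This is the chain-level exact triangle.
\end{enumerate}

We also use the standard compactness, gluing, and orientation theory of these moduli spaces \cite[Chapters 4--5]{Don02}, \cite[\S 3]{KM11}. It includes the following decay estimate. There are constants $c_0,\delta>0$ and a neighborhood of each generator such that any solution in temporal gauge on $[t_0,t_1]\times Y_u$ whose slices stay in that neighborhood satisfies
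\begin{equation}\label{eq: decay}
\|\dot A(t)\|_{C^0}\le c_0\big(e^{-\delta(t-t_0)}+e^{-\delta(t_1-t)}\big)\qquad\text{for }t_0+1\le t\le t_1-1.
\end{equation}
Here $t_0$ and $t_1$ may be infinite.

Finally, we recall the definition of $\mu(\Sigma)$ \cite[\S 7.2]{KM10}. Let $\mathbb P$ be the universal $SO(3)$-bundle for the space $\cB^*(Y_v)$ of irreducible connections modulo determinant-one gauge transformations. The operator $\mu(\Sigma)$ is the cap product with $-\frac14p_1(\mathbb P)/[\Sigma]$. That is, take a generic section $s$ of a line bundle on $\cB^*(Y_v)$ with rational Chern class $p_1(\mathbb P)/[\Sigma]$. Then $-4\mu(\Sigma)$ is induced by the signed count of parametrized index-two trajectories $A$ with $s(A(0))=0$.

\subsection{Step I: Boundaries and signs}
The next lemma is the usual description of the ends of $\cM_1$, extended by one dimension.

\begin{lemma}\label{lem: boundary}
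For $d\le2$, adding solutions broken along the $Y_u$ compactifies $\cM_d(a,c)$ to a topological manifold with boundary $\ov\cM_d(a,c)$. These manifolds can be oriented so that
\begin{equation}\label{eq: boundary}
\pa\ov\cM_d(a,c)=\bigcup_b\ \bigcup_{i+j=d-1}(-1)^i\,\ov\cM_i(a,b)\times\ov\cM_j(b,c).
\end{equation}
There is a $\Z/2$-grading on the generators with $\dim\cM(a,b)\equiv|a|+|b|+1\pmod 2$.
\end{lemma}

\begin{proof}
A bubble lowers the dimension by $8$, so none occurs. Suppose a limit lies over an open face $F$ on which $m\ge1$ spheres are cut. We use the index count of \cite[\S 5]{Sca15}. An instanton on the nontrivial bundle over $\ov{\mathbb{CP}}{}^2$ has $p_1\le-1$, so its index $-2p_1-3$ is at least $-1$. Gluing along the trivial connection on $S^3$ adds $3$ to the index. The rest $A'$ of the limit is irreducible, so $\ind A'+\dim F\ge0$ by regularity. Since $F$ has codimension at least $m$, we get
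\[
d\ge(\ind A'+2m)+(\dim F+m)\ge3,
\]
a contradiction. Thus all breaking occurs at nondegenerate irreducible critical points on the $Y_u$, and the gluing theorem gives \eqref{eq: boundary} without signs.

Let $o(a,b)$ be the determinant line that orients $\R\times\cM(a,b)$, where $\R$ records the position of the solution in time. It is defined by the linearized problem whether or not there are solutions. Gluing gives associative isomorphisms $o(a,b)\otimes o(b,c)\to o(a,c)$. Fix a reference connection $*$ at the vertex $(-1,\dots,-1)$ and orient each $o(*,a)$. Let $|a|$ be the parity of $\dim\cM(*,a)+1$, computed formally from the index. Orient $o(a,b)$ so that $o(*,a)\otimes o(a,b)\to o(*,b)$ preserves orientations. By associativity, every gluing isomorphism then preserves orientations.

Near $\cM_i(a,b)\times\cM_j(b,c)$, replace the two positions $t_1,t_2$ by their mean $t$ and the neck length $r=t_2-t_1$. If $x_1,x_2$ are the orientation forms of the two factors, then
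\[
dt_1\wedge x_1\wedge dt_2\wedge x_2=(-1)^i\,dt\wedge dr\wedge x_1\wedge x_2.
\]
Since $\pa/\pa r$ points outward, this gives the sign in \eqref{eq: boundary}.
\end{proof}

From now on we use these orientations and set $\langle Da,b\rangle=\#\cM_0(a,b)$. The case $d=1$ of \eqref{eq: boundary} gives $D^2=0$ on $\bigoplus_{v\in\{-1,0,1\}^n}C_v$.

\begin{remark}[Comparison of signs]\label{rem: signs}
On $\{0,1\}^n$, or on a triple as in \ref{S3}, Scaduto's counts differ from ours by signs $e(a,b)$. Once the generators are oriented alike, $e(a,b)$ depends only on the vertices and the opposite parities of $a$ and $b$, and it is defined for all such data. In both conventions, the terms of $\langle D^2a,c\rangle$ count the boundary of $\ov\cM_1(a,c)$, up to one overall sign. Hence $e(a,b)e(b,c)$ is independent of $b$. Take formal generators $*_0,*_1$ of the two parities at the initial vertex, and put $f(b)=e(*_{|b|+1},b)$. Then
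\[
e(b,c)=e(*_{|b|+1},*_{|b|})\,f(b)f(c).
\]
So the two differentials differ by conjugation by $f$ and by a sign depending on the parity of the input. Conjugation by $f$ does not change the diagonal part of an even map. The parity sign changes neither kernels nor images, and it commutes with even maps. Therefore \ref{S3} holds with our signs, and it suffices to prove Theorem \ref{thm: operator} with our signs.
\end{remark}

\subsection{Step II: Holonomy}
Fix a closed oriented surface $\Sigma\subset Y\setminus N(L)$ and a complex structure on it. For an $SO(3)$-connection $B$ on $\Sigma$, let $\cL_B$ be the determinant line of $\bar\pa_B$ on the complexified adjoint bundle. By Quillen \cite{Qui85}, these lines form a Hermitian line bundle $\cL$ with a unitary connection over the affine space of connections, naturally with respect to bundle isomorphisms. Its curvature is a constant multiple of $(\alpha,\beta)\mapsto\int_\Sigma\tr(\alpha\wedge\beta)$. Trivialize $\cL$ by radial transport from any $B_0$. Parallel transport along a path $B(t)$ is then multiplication by
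\begin{equation}\label{eq: transport}
\exp\Big(i\kappa\int dt\int_\Sigma\tr\big((B(t)-B_0)\wedge\dot B(t)\big)\Big)
\end{equation}
for a real constant $\kappa$. The exponent is the Chern--Simons integral of the path. Note that $\cL$ is defined at reducible connections as well.

A generator $a$ has trivial stabilizer in the determinant-one gauge group modulo $\pm1$. So the lines $\cL_{a|_\Sigma}$ of its representatives are canonically identified. Choose a unit vector $\xi_a$ in this line.

Let $A\in\cM(a,b)$. By \ref{S1}, the cobordism with its cylindrical ends contains a copy of $\R\times\Sigma$. In temporal gauge, the restriction of $A$ to it is a path of connections on $\Sigma$ from $a|_\Sigma$ to $b|_\Sigma$, of finite length by \eqref{eq: decay}. Let $\tau_A$ be parallel transport in $\cL$ along this path, and define $h(A)\in\R/\Z$ by
\[
\tau_A(\xi_a)=e^{2\pi ih(A)}\xi_b.
\]
This is invariant under gauge transformations and under reparametrization of $\R$.

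\begin{lemma}\label{lem: additive}
For $d\le 2$, the function $h$ extends continuously to $\ov\cM_d(a,c)$, with $h(A^1,\dots,A^p)=h(A^1)+\dots+h(A^p)$ at a broken solution.
\end{lemma}

\begin{proof}
Let $A_j\to(A^1,\dots,A^p)$, where $p\ge1$. After gauge transformations, $A_j$ converges to the $A^i$ on compact pieces. On the complementary necks and ends, it stays in the neighborhoods where \eqref{eq: decay} holds. This divides $\R\times\Sigma$ into corresponding pieces, and $\tau_{A_j}$ is the composite of the transports over them.

Lengthen each compact piece by $r$ in both directions. By \eqref{eq: decay}, the paths over the remaining necks and ends have length $O(e^{-\delta r})$, uniformly in $j$. For large $j$, each lies within $O(e^{-\delta r})$ of $b|_\Sigma$ for a representative of some generator $b$. By \eqref{eq: transport} with $B_0=b|_\Sigma$, transport along it is within $O(e^{-\delta r})$ of the identity of $\cL_{b|_\Sigma}$. The same holds on the ends of each $A^i$. On the compact pieces, the transports converge to those of the $A^i$. Let $j\to\infty$ and then $r\to\infty$.
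\end{proof}

\subsection{Step III: The operator}
For a continuous map $h$ from a compact oriented $1$-manifold $\Gamma$ to $\R/\Z$, write $\int_\Gamma dh\in\R$ for the total change of its local real lifts. Define an endomorphism $T$ of $\bigoplus_{v\in\{-1,0,1\}^n}C_v$ by
\[
\langle Ta,b\rangle=\int_{\ov\cM_1(a,b)}dh.
\]
It is even and maps $C_v$ into $\bigoplus_{w\ge v}C_w$. Changing the vectors $\xi_a$ adds a constant to $h$ on each $\ov\cM_1(a,b)$, so it does not change $T$.

\begin{lemma}\label{lem: chain}
We have $TD=DT$.
\end{lemma}

\begin{proof}
The boundary of the compact oriented surface $\ov\cM_2(a,c)$ is null-homologous in it, so the total degree of $h$ on the boundary is zero. By \eqref{eq: boundary} and Lemma \ref{lem: additive},
\[
0=\int_{\pa\ov\cM_2(a,c)}dh=\sum_b\big(\langle Da,b\rangle\langle Tb,c\rangle-\langle Ta,b\rangle\langle Db,c\rangle\big)=\langle(TD-DT)a,c\rangle.\qedhere
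\]
\end{proof}

\begin{lemma}\label{lem: mu}
The component $T_{v,v}$ induces $4\sigma\mu(\Sigma)$ on $H(C_v)$, where $\sigma=\pm1$ is independent of $v$.
\end{lemma}

\begin{proof}
We work on the cylinder $\R\times Y_v$, and write $T,D$ for $T_{v,v},D_{v,v}$. The bundle $\cL$ descends to $\cB^*(Y_v)$. By the families index theorem, its rational Chern class is
\[
\operatorname{ch}_2(\operatorname{ad}\mathbb P\otimes\C)/[\Sigma]=p_1(\mathbb P)/[\Sigma].
\]
So we may compute $\mu(\Sigma)$ from a generic section $s$ of $\cL$. Such a section is nonzero at the generators and along the trajectories in $\cM_0$, since these form a set of dimension at most one. Take $\xi_a=s(a)/|s(a)|$.

For a trajectory $A$ from $a$ to $c$, divide $s(A(t))$ by the parallel transport of $\xi_a$ up to time $t$. This gives a continuous function $\phi_A:[-\infty,\infty]\to\C$ with
\begin{equation}\label{eq: arguments}
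\arg\phi_A(-\infty)=0,\qquad\arg\phi_A(\infty)=-2\pi h(A).
\end{equation}
If $A\in\cM_0$, then $\phi_A$ has no zeros; let $2\pi\theta(A)\in\R$ be the total change of its argument. Define $J:C_v\to C_v$ by letting $\langle Ja,b\rangle$ be the signed sum of $\theta(A)$ over $A\in\cM_0(a,b)$.

Now consider the map $(t,A)\mapsto\phi_A(t)$ on $[-\infty,\infty]\times\cM_1(a,c)$. Its zeros are the parametrized index-two trajectories counted by $-4\mu(\Sigma)$. If $A$ is close to a broken trajectory $(A^1,A^2)$, then $\phi_A$ has no zeros. As in Lemma \ref{lem: additive}, the change of its argument tends to $2\pi(\theta(A^1)+\theta(A^2))$. Truncate $\cM_1(a,c)$ near its ends and apply the argument principle on the resulting rectangles and annuli. By \eqref{eq: arguments} and \eqref{eq: boundary}, in the limit the signed number of zeros is
\[
-\int_{\ov\cM_1(a,c)}dh-\sum_{(A^1,A^2)\in\pa\ov\cM_1(a,c)}\pm\big(\theta(A^1)+\theta(A^2)\big)=-\langle(T+DJ+JD)a,c\rangle,
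\]
where $\pm$ is the boundary orientation. Hence $T$ is chain homotopic to the map defining $4\mu(\Sigma)$, up to the sign $\sigma$ comparing our orientation of $\R\times\cM_1$ with the one used to define $\mu$. Both come from orientations compatible with gluing on a cylinder, so $\sigma$ depends only on conventions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: operator}]
Set $T_\Sigma=\frac{\sigma}{4}T$. If $Q\subset\{-1,0,1\}^n$ is a product of intervals, then $C[Q]=\bigoplus_{v\in Q}C_v$ is a subquotient complex, and $T_\Sigma$ acts on it as a chain map by Lemma \ref{lem: chain}. Let
\[
Q_j=\{0,1\}^j\times\{-1\}^{n-j}\qquad\text{for }0\le j\le n.
\]
Then $C[Q_n]=C$ and $H(C[Q_0])=I(Y,\omega\cup L)$. Lemma \ref{lem: mu} gives the first assertion.

For $j\ge1$, the union $Q_{j-1}\cup Q_j$ is again a product of intervals, and
\[
0\to C[Q_j]\to C[Q_{j-1}\cup Q_j]\to C[Q_{j-1}]\to0
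\]
is an exact sequence of complexes compatible with $T_\Sigma$. Filter the middle term by the sum of the first $j-1$ coordinates. The associated graded complex is a direct sum of complexes as in \ref{S3}, so the middle term is acyclic. The connecting map $H(C[Q_{j-1}])\to H(C[Q_j])$ is therefore an isomorphism commuting with $T_\Sigma$. Let $\Psi$ be the composite of these $n$ maps. It does not depend on $\Sigma$, and the second assertion follows from Lemma \ref{lem: mu} at the vertex $(-1,\dots,-1)$.
\end{proof}

\section{Sutured instanton homology}\label{sec: SHI}

\subsection{Review of the constructions}\label{subsec: review SHI}
A \emph{closure} $(Y,R,\omega)$ of a balanced sutured manifold $(M,\ga)$ is built by a gluing construction along $\pa M$ \cite[\S 7]{KM10}, \cite[\S 9]{BS15}. It consists of a closed, connected, oriented $3$-manifold $Y\supset M$, a closed connected oriented surface $R$ of genus $g\ge2$, and a bundle set $\omega$ with $\omega\cdot R$ odd. Both $R$ and $\omega$ miss the interior of $M$.

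The $\mu$-operators of points and surfaces commute on $I(Y,\omega)$. By definition, $SHI(M,\ga)$ is the joint generalized eigenspace of $(\mu(R),\mu(\pt))$ with eigenvalue $(2g-2,2)$. By \cite[Corollary 7.2]{KM10}, all joint eigenvalues of this pair have the form $(2m\,i^r,(-1)^r2)$ with $0\le m\le g-1$ and $0\le r\le 3$. Since $2g-2>0$, the condition on $\mu(\pt)$ is automatic. Thus $SHI(M,\ga)$ is the generalized $(2g-2)$-eigenspace of $\mu(R)$.

Let $S_1,\dots,S_k$ be admissible surfaces in the sense of \cite[Definition 2.26]{GL23}. After stabilizations near $\pa M$, there is a single closure in which each $S_l$ extends to a closed oriented surface $\ov S_l$, by adding pieces outside the interior of $M$ (see the proof of \cite[Lemma 5.2]{GL23}). The summand of $SHI(M,\ga)$ in multi-grading $\vec\la$ is the joint generalized eigenspace of
\begin{equation}\label{eq: operators}
\mu(R),\ \mu(\ov S_1),\ \dots,\ \mu(\ov S_k)
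\end{equation}
with eigenvalue $(2g-2,\vec\la)$. The stabilizations shift $\vec\la$ by an amount depending only on their numbers and signs \cite[Proposition 4.9]{Li21}, \cite[Proposition 4.17]{Wan22}. The group $SHI(M,\ga)_L$ and its multi-grading are defined in the same way from $I(Y,\omega\cup L)$.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Choose a closure $(Y,R,\omega)$ and surfaces $\ov S_l$ as above, performing the stabilizations away from $L$. Take $N(L)$ disjoint from $R$, $\omega$, and all $\ov S_l$. Then $(Y_\ep,R,\omega)$ is a closure of $(M_\ep(L),\ga)$ for every $\ep$, and the same surfaces $\ov S_l$ define its multi-grading. The stabilizations give the same shift for $M$ and all $M_\ep(L)$, so we may ignore it.

Apply Lemma \ref{lem: separate} to the operators \eqref{eq: operators} on the $2^n+1$ spaces $I(Y_\ep,\omega)$ and $I(Y,\omega\cup L)$. This gives a finite set $\Lambda$ and a linear form $\rho$. Using Theorem \ref{thm: operator}, define the operator
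\[
T_\rho=\rho_0T_R+\rho_1T_{\ov S_1}+\dots+\rho_kT_{\ov S_k}
\]
on Scaduto's hypercube $(C,D)$. On each $I(Y_\ep,\omega)$, and on $H(C,D)\cong I(Y,\omega\cup L)$, it induces $\rho_0\mu(R)+\sum_{l\ge1}\rho_l\mu(\ov S_l)$.

Split $(C,D)$ under $T_\rho$ by Lemma \ref{lem: split}. Suppose $(2g-2,\vec\la)\in\Lambda$, and let $z=\rho(2g-2,\vec\la)$. By the choice of $\rho$, the spectral sequence of the hypercube complex $C(z)$ is
\[
E_1=\bigoplus_{\ep\in\{0,1\}^n}SHI(M_\ep(L),\ga,\vec\la)\Longrightarrow SHI(M,\ga,\vec\la)_L.
\]
By Lemma \ref{lem: split} and \ref{S2}, its differential $d_1$ is the restriction of the signed sum of the surgery cobordism maps. If $(2g-2,\vec\la)\notin\Lambda$, then both sides vanish. The direct sum of the complexes $C(z)$, over all $\vec\la$ with $(2g-2,\vec\la)\in\Lambda$, is the required multi-graded hypercube complex.
\end{proof}

\begin{remark}
The spectral sequence constructed here is a direct summand of \eqref{eq: closed}. Every later page is a subquotient of $E_1$, where the summand and its multi-grading are determined by the operators \eqref{eq: operators}. Hence the pages from $E_1$ on, with their gradings and differentials, do not depend on $\rho$.
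\end{remark}

\end{document}
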